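\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,mathrsfs,amsmath,enumitem}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\Aff{{\mathscr A}}
\def\Proof{\noindent\textit{Proof. }}
\def\qed{$~\square$\goodbreak \medskip}

\title{A short proof of the existence of isovolumetric extremals\\ for capillarity functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A capillarity functional assigns to a closed surface in $\R^{3}$ its area plus the integral of a given function $K$ over the enclosed region. For $K$ positive, small and decaying at infinity, Caldiroli and Iacopetti proved that volume-constrained critical points of the type of the sphere exist along a sequence of volumes tending to zero. We give a short proof of their theorem, by means of the implicit function theorem and the maximization of a function of three variables. The argument needs no smallness of $K$ and yields an embedded sphere for every small volume.
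\end{abstract}

\section{Introduction}

A liquid drop in an external potential $K\colon\R^{3}\to\R$ is in equilibrium when the sum of its surface energy and its potential energy is stationary among drops of the same volume. If the boundary of the drop is parametrized by a map $u\colon\S^{2}\to\R^{3}$, with Gauss map $\nu$ and area element $d\Sigma$, the total energy and the volume are
\begin{equation}\label{eq:F}
\F_{K}(u)=\int_{\S^{2}}\big(1+Q_{K}(u)\cdot\nu\big)\,d\Sigma,\qquad
\V(u)=\frac13\int_{\S^{2}}u\cdot\nu\,d\Sigma,
\end{equation}
where $Q_{K}(p):=p\int_{0}^{1}K(sp)s^{2}\,ds$ is a vector field with divergence $K$. One calls $\F_{K}$ a capillarity functional. We write $\mathrm{Crit}_{\F_{K}}(t)$ for the set of its critical points under the constraint $\V=t$ (see Definition \ref{D:crit}).

The minimization of $\F_{K}$ at fixed volume was studied by Caldiroli \cite{Ca15} under the conditions
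\begin{itemize}[leftmargin=30pt]
\item[$(K_{1})$] $k_{0}:=\sup_{p\in\R^{3}}|K(p)p|<2$,
\item[$(K_{2})$] $K(p)p\to0$ as $|p|\to\infty$.
\end{itemize}
He showed in particular that, when $K>0$, the infimum is not attained for small $t>0$. Caldiroli and Iacopetti then found that critical points exist in this case too. Their main result is the following (\cite[Theorem 1.3]{CI}; we use the numbering of the arXiv version).

\begin{Theorem}\label{T:CI}
Let $K\in C^{1,\alpha}(\R^{3})$ be a positive function for which $(K_{1})$ and $(K_{2})$ hold, with $k_{0}<2(2^{1/3}-1)$. Then $\mathrm{Crit}_{\F_{K}}(t_{n})\ne\varnothing$ along some sequence $t_{n}\to0^{+}$.
\end{Theorem}

The proof in \cite{CI}, the only one we know of, is by contradiction. It combines a minimax scheme, degree theory, a construction of constrained Palais--Smale sequences for a nondifferentiable functional, and the blow-up analysis of \cite{CM07} and \cite{Ca09}. The purpose of this note is to give a direct proof which uses none of these tools. It establishes a stronger statement.

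\begin{Theorem}\label{T:main}
Let $K\in C^{1,\alpha}(\R^{3})$ and assume that
\begin{equation}\label{eq:max}
\max_{\overline D}K>\max_{\partial D}K\quad\text{for some nonempty bounded open set }D\subset\R^{3}.
\end{equation}
Then there exists $t_{0}>0$ such that, for every $t\in(0,t_{0})$, the set $\mathrm{Crit}_{\F_{K}}(t)$ contains a $C^{2}$ embedding of $\S^{2}$.
\end{Theorem}

The idea is to prescribe the barycenter $p$ of the drop as well as its volume $t$. With these four constraints the round sphere is nondegenerate, and for small $t$ the implicit function theorem gives a constrained critical point $u_{p}$. The four Lagrange multipliers are the coefficients of an affine function $L$, and the gradient of $p\mapsto\F_{K}(u_{p})$ is exactly $t\nabla L$. Hence $L$ is constant at an interior maximum point of $p\mapsto\F_{K}(u_{p})$, and (\ref{eq:max}) provides such a point.

This is a finite-dimensional reduction, and we claim no novelty for the method (see \cite{AM} for a general account). Caldiroli and Iacopetti themselves suggest, in the introduction of \cite{CI}, that a reduction might cover all small volumes. For the $H$-bubble problem, in which the mean curvature is given and the volume is free, reductions were carried out in \cite{Ca04}, \cite{CM04} and \cite{Fe}; stable extremal points, as in (\ref{eq:max}), are considered in \cite{Ca04}.

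Our construction is modelled on that of small constant mean curvature spheres in Riemannian manifolds. It is due to Ye \cite{Ye}, and Pacard and Xu \cite{PX} dispensed with his nondegeneracy assumption by a variational argument. The closest precedent is Nardulli's family of pseudo-balls with given volume and center of mass \cite{Na}. There the center of mass is that of the surface, and the mean curvature is constant up to a first spherical harmonic. We use instead the barycenter of the enclosed region, as in Fuglede's normalization of nearly spherical domains \cite{Fu}, and we pair it with an affine function on $\R^{3}$. With this choice the gradient of the reduced functional is computed without any estimate.

Section 2 lists the classical facts that we need; no result of the research papers quoted above enters the proofs. In Section 3 we construct the surfaces with given volume and barycenter, and in Section 4 we prove Theorems \ref{T:CI} and \ref{T:main}.

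\section{Preliminaries}

Throughout, $0<\beta<\alpha\le1$ are fixed, and the H\"older continuity of $\nabla K$ is only required on bounded sets. We identify a map $u$ on $\S^{2}$ with the map $u\circ\sigma$ on $\R^{2}$, where
$$
\sigma(x,y)=\frac{(2x,\,2y,\,1-x^{2}-y^{2})}{1+x^{2}+y^{2}}.
$$
Then (\ref{eq:F}) is understood with $d\Sigma=|u_{x}\wedge u_{y}|\,dx\,dy$ and $\nu\,d\Sigma=u_{x}\wedge u_{y}\,dx\,dy$, and the Gauss map of the identity of $\S^{2}$ points outward. We only deal with bounded maps in $H^{1}(\S^{2},\R^{3})$, for which (\ref{eq:F}) makes sense whatever the growth of $K$. The notion of critical point is that of \cite[(5.1)]{CI}.

\begin{Definition}\label{D:crit}
A map $u\in H^{1}(\S^{2},\R^{3})$ belongs to $\mathrm{Crit}_{\F_{K}}(t)$ if $\V(u)=t$, $u_{x}\wedge u_{y}\ne0$ almost everywhere, and there is $\lambda\in\R$ such that
$$
\frac{d}{ds}\F_{K}(u+s\varphi)\Big|_{s=0}=\lambda\,\frac{d}{ds}\V(u+s\varphi)\Big|_{s=0}\qquad\forall\varphi\in C_{0}^{\infty}(\R^{2},\R^{3}).
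$$
\end{Definition}

Let $\U$ be the open subset of $C^{2}(\S^{2},\R^{3})$ formed by the embeddings $u$ whose Gauss map points out of the bounded region $\Omega_{u}$ enclosed by $u(\S^{2})$. For $u\in\U$, let $h_{u}$ be the sum of the principal curvatures, with the sign for which $h_{u}=2$ on the unit sphere. By the divergence theorem, for every $f\in C^{1}(\R^{3})$,
\begin{equation}\label{eq:geom}
\F_{f}(u)=\mathrm{Area}(\partial\Omega_{u})+\int_{\Omega_{u}}f,\qquad\V(u)=|\Omega_{u}|.
\end{equation}
These functionals are of class $C^{1}$ on $\U$. The first variation formulae for the area and for volume integrals (see, e.g., \cite[Chapter 17]{Ma}) read
\begin{equation}\label{eq:var}
\F_{f}'(u)[\varphi]=\int_{\S^{2}}\big(h_{u}+f(u)\big)\,\varphi\cdot\nu\,d\Sigma\qquad\forall\varphi\in C^{2}(\S^{2},\R^{3}).
\end{equation}

Our surfaces will be radial graphs
$$
u(\xi)=p+r\rho(\xi)\xi\qquad(\xi\in\S^{2}),
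$$
with $p\in\R^{3}$, $r>0$ and $0<\rho\in C^{2,\beta}(\S^{2})$. Differential operators and integrals on $\S^{2}$ refer to the round metric, unless $d\Sigma$ is written. With $W:=\sqrt{\rho^{2}+|\nabla\rho|^{2}}$, one has $u\in\U$, $\nu=(\rho\xi-\nabla\rho)/W$, and
\begin{gather}
\label{eq:radial}
\mathrm{Area}(\partial\Omega_{u})=r^{2}\int_{\S^{2}}\rho W,\qquad
|\Omega_{u}|=\frac{r^{3}}{3}\int_{\S^{2}}\rho^{3},\qquad
\int_{\Omega_{u}}(q-p)\,dq=\frac{r^{4}}{4}\int_{\S^{2}}\rho^{4}\xi,\\
\label{eq:H}
h_{u}=\frac{\HH(\rho)}{r},\quad\text{where}\quad\HH(\rho):=\frac{2}{W}-\frac1\rho\,\mathrm{div}\Big(\frac{\nabla\rho}{W}\Big).
\end{gather}
The map $\HH$ is smooth from the set of positive functions in $C^{2,\beta}(\S^{2})$ into $C^{0,\beta}(\S^{2})$, and (\ref{eq:H}) gives
\begin{equation}\label{eq:Hlin}
\HH(1)=2,\qquad\HH'(1)[w]=-\Delta w-2w.
\end{equation}

Finally, let $\Aff$ be the four-dimensional space of affine functions on $\R^{3}$. Restriction to $\S^{2}$ identifies $\Aff$ with the sum of the eigenspaces of $-\Delta$ for the eigenvalues $0$ and $2$. The $L^{2}$-orthogonal projection $P$ onto $\Aff$ commutes with $\Delta$, and the other eigenvalues of $-\Delta$ are at least $6$. Thus, by the Fredholm alternative in H\"older spaces (see, e.g., \cite[Appendix]{Be}),
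\begin{equation}\label{eq:iso}
\Delta+2\colon\ C^{2,\beta}(\S^{2})\cap\ker P\to C^{0,\beta}(\S^{2})\cap\ker P\quad\text{is an isomorphism.}
\end{equation}

\section{Spheres with prescribed volume and barycenter}

In this section we solve the Euler--Lagrange equation of the problem with four constraints.

\begin{Proposition}\label{P:family}
Let $K\in C^{1,\alpha}(\R^{3})$ and let $D\subset\R^{3}$ be bounded and open. There exist $r_{0},C>0$ and, for $r\in(0,r_{0})$ and $p\in\overline D$, a radial graph $u_{r,p}=p+r\rho_{r,p}\,\xi$ and a function $L_{r,p}\in\Aff$ such that:
\begin{itemize}[leftmargin=24pt]
\item[(i)] the region enclosed by $u_{r,p}$ has volume $\frac43\pi r^{3}$ and barycenter $p$;
\item[(ii)] $h_{u_{r,p}}+K(u_{r,p})=L_{r,p}(u_{r,p})$ on $\S^{2}$;
\item[(iii)] $\|\rho_{r,p}-1\|_{C^{2}}\le Cr$, and the map $p\mapsto u_{r,p}\in\U$ is of class $C^{1}$ on $\overline D$.
\end{itemize}
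\end{Proposition}

\Proof
For $(r,p)\in\R\times\R^{3}$, $0<\rho\in C^{2,\beta}(\S^{2})$ and $\ell\in\Aff$, set
$$
G(r,p,\rho,\ell):=\Big(\HH(\rho)+rK(p+r\rho\xi)-\ell(\rho\xi),\ \ \frac13\int_{\S^{2}}(\rho^{3}-1),\ \ \frac14\int_{\S^{2}}\rho^{4}\xi\Big).
$$
Then $G$ takes values in $C^{0,\beta}(\S^{2})\times\R\times\R^{3}$, and $G(0,p,1,2)=0$ for every $p$.

The map $G$ is of class $C^{1}$. Only the term containing $K$ requires a comment. If $v_{n}\to v$ in $C^{1}(\S^{2},\R^{3})$, then $\nabla K(v_{n})$ is bounded in $C^{0,\alpha}$ and tends to $\nabla K(v)$ uniformly, hence in $C^{0,\beta}$, because $\beta<\alpha$. Since $C^{0,\beta}$ is a Banach algebra, the identity $K(v+z)-K(v)=\int_{0}^{1}\nabla K(v+sz)\cdot z\,ds$ now shows that $v\mapsto K(v)$ is of class $C^{1}$ from $C^{1}(\S^{2},\R^{3})$ to $C^{0,\beta}(\S^{2})$.

By (\ref{eq:Hlin}), the differential of $G$ with respect to $(\rho,\ell)$ at $(0,p,1,2)$ is
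$$
C^{2,\beta}(\S^{2})\times\Aff\ni(w,m)\longmapsto\Big(-\Delta w-2w-m,\ \int_{\S^{2}}w,\ \int_{\S^{2}}w\,\xi\Big).
$$
It is an isomorphism. Indeed, let arbitrary values be assigned to the three components. The last two determine $Pw$. By (\ref{eq:iso}), the part of the first one lying in $\ker P$ determines $w-Pw$. Its part in $\Aff$ then determines $m$.

By the implicit function theorem, for every $q\in\overline D$ there are an open neighborhood $N_{q}$ of $(0,q)$ and a ball $B_{q}$ centered at $(1,2)$ such that, for $(r,p)\in N_{q}$, the equation $G=0$ has exactly one solution $(\rho_{r,p},\ell_{r,p})$ in $B_{q}$, and this solution is a $C^{1}$ function of $(r,p)$. The balls $B_{q}$ are concentric, so these functions agree on the overlaps. They define a $C^{1}$ map on $\bigcup_{q}N_{q}$, and this set contains $[0,r_{0}]\times\overline D$ for some $r_{0}>0$. On the latter compact set $\partial_{r}\rho_{r,p}$ is bounded in $C^{2,\beta}$, and $\rho_{0,p}=1$. This proves (iii). By (\ref{eq:radial}) and (\ref{eq:H}), the equation $G=0$ is equivalent to (i) and (ii), with $L_{r,p}(q):=\frac1r\,\ell_{r,p}\big(\frac{q-p}{r}\big)$.
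\qed

\section{Proof of Theorems \ref{T:CI} and \ref{T:main}}

It remains to choose $p$ so that $L_{r,p}$ is constant. With the notation of Proposition \ref{P:family}, set
$$
t:=\tfrac43\pi r^{3},\qquad\Phi_{r}(p):=\F_{K}(u_{r,p})\qquad(0<r<r_{0},\ p\in\overline D).
$$
By (iii), the function $\Phi_{r}$ is of class $C^{1}$.

\begin{Lemma}\label{L:reduced}
The following facts hold:
\begin{itemize}[leftmargin=24pt]
\item[(a)] $\nabla\Phi_{r}(p)=t\,\nabla L_{r,p}$ for every $p\in D$, where $\nabla L_{r,p}\in\R^{3}$ is the constant gradient of the affine function $L_{r,p}$;
\item[(b)] $\Phi_{r}(p)=4\pi r^{2}+tK(p)+O(r^{4})$ as $r\to0^{+}$, uniformly for $p\in\overline D$.
\end{itemize}
\end{Lemma}

\Proof
(a) Fix $r$ and $p$, and write $L=L_{r,p}$. The average of an affine function over a region is its value at the barycenter. Hence (\ref{eq:geom}) and (i) give
$$
\F_{K-L}(u_{r,q})=\Phi_{r}(q)-tL(q)\qquad\forall q\in D.
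$$
By (ii) and (\ref{eq:var}) we have $\F_{K-L}'(u_{r,p})=0$. So the gradient of the left-hand side with respect to $q$ vanishes at $q=p$, which is (a).

(b) Write $\rho=\rho_{r,p}$. By (iii),
$$
\rho\sqrt{\rho^{2}+|\nabla\rho|^{2}}=\rho^{2}+O(r^{2})=1+\tfrac23(\rho^{3}-1)+O(r^{2}).
$$
Since $\int_{\S^{2}}(\rho^{3}-1)=0$ by (i), the area in (\ref{eq:radial}) equals $4\pi r^{2}+O(r^{4})$. On the enclosed region $K=K(p)+O(r)$, so the integral of $K$ over it equals $tK(p)+O(r^{4})$. Adding the two terms we get (b).
\qed

\noindent\textit{Proof of Theorem \ref{T:main}.}
By Lemma \ref{L:reduced} (b), the functions $(\Phi_{r}-4\pi r^{2})/t$ converge to $K$ uniformly on $\overline D$ as $r\to0^{+}$. By (\ref{eq:max}), for every sufficiently small $r$ the maximum of $\Phi_{r}$ over $\overline D$ is therefore attained at a point $p_{r}\in D$. By Lemma \ref{L:reduced} (a), the function $L_{r,p_{r}}$ is a constant $\lambda_{r}$. Thus the embedding $u=u_{r,p_{r}}$ satisfies
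\begin{equation}\label{eq:EL}
\V(u)=t,\qquad h_{u}+K(u)=\lambda_{r}.
\end{equation}
By (\ref{eq:geom}) and (\ref{eq:var}), $\F_{K}'(u)-\lambda_{r}\V'(u)=\F_{K-\lambda_{r}}'(u)=0$. Every $\varphi\in C_{0}^{\infty}(\R^{2},\R^{3})$ is a smooth map on $\S^{2}$, and $u_{x}\wedge u_{y}$ never vanishes, so $u\in\mathrm{Crit}_{\F_{K}}(t)$. As $r$ ranges over all small positive numbers, so does $t$.
\qed

\noindent\textit{Proof of Theorem \ref{T:CI}.}
We have $K(0)>0$ and, by $(K_{2})$, $K(p)\to0$ as $|p|\to\infty$. Hence (\ref{eq:max}) holds when $D$ is a large ball centered at the origin, and Theorem \ref{T:main} applies.
\qed

\begin{Remark}
By Proposition \ref{P:family} (iii), for small $t$ the surfaces just found are strictly convex and $\lambda_{r}=2/r+O(1)$. By Lemma \ref{L:reduced} (b), their energy is
$$
St^{2/3}+t\max_{\overline D}K+O(t^{4/3}),\qquad S=\sqrt[3]{36\pi}.
$$
If $K>0$ and $t$ is small, this value lies between $St^{2/3}$ and $2^{1/3}St^{2/3}$, which is the range of the minimax level considered in \cite{CI}.
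\end{Remark}

We conclude by recovering the application to the $H$-bubble problem given in \cite[Theorem 5.2]{CI}, again under the weaker assumption (\ref{eq:max}).

\begin{Theorem}
Let $K\in C^{1,\alpha}(\R^{3})$ satisfy (\ref{eq:max}). For every small $t>0$ there exist $\lambda(t)\in\R$ and a conformal $C^{2}$ embedding $U$ of $\S^{2}$ such that $\V(U)=t$ and
$$
\Delta U=\big(K(U)-\lambda(t)\big)\,U_{x}\wedge U_{y}\quad\text{on }\R^{2}.
$$
Moreover $\lambda(t)\to+\infty$ as $t\to0^{+}$.
\end{Theorem}

\Proof
The embedding $u$ in (\ref{eq:EL}) induces on $\S^{2}$ a metric of class $C^{1,\beta}$. By the uniformization theorem (see \cite[Section 3.1]{Jo}), the pull-back of such a metric by a suitable orientation-preserving $C^{2}$ diffeomorphism $g$ of $\S^{2}$ is conformal to the round one. Then $U=u\circ g$ is a conformal parametrization of the same oriented surface, so $\V(U)=t$ and $\Delta U=-h_{U}\,U_{x}\wedge U_{y}$ on $\R^{2}$. The conclusion follows from (\ref{eq:EL}), with $\lambda(t)=\lambda_{r}=2/r+O(1)$.
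\qed

\end{document}
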